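\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}

\title{A Short Proof of Przytycki's Conjecture\\ on Finite $n$-Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoste and Shanahan showed that an oriented link has a finite $n$-quandle exactly when its $n$-fold cyclic branched cover has a finite fundamental group. We give a short proof which assumes only the Wirtinger presentation, van Kampen's theorem, and elementary facts about covering spaces.
\end{abstract}

\section{Introduction}\label{introduction}

In 1982, Joyce \cite{J} and Matveev \cite{M} independently attached a quandle to every oriented link $L$ in $\mathbb S^3$. Joyce also studied a family of quotients $Q_n(L)$, the $n$-quandles of $L$, which can be finite even when $L$ is a nontrivial knot. The theses of Joyce \cite{J2} and Winker \cite{W} together show that when $Q_n(L)$ is finite, the $n$-fold cyclic branched cover $\widetilde{M_n}(L)$ has finite fundamental group. Przytycki conjectured the converse, and Hoste and Shanahan \cite{HS} proved it. Their proof adapts the path model of Fenn and Rourke \cite{FR} to $n$-quandles, and then manipulates homotopies to identify the elements of $Q_n(L)$ with cosets of peripheral subgroups. Mellor \cite{Me} later carried this method over to $N$-quandles and spatial graphs.

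The shortest route we know in the literature is due to Dhanwani, Saraf, and Singh \cite[Section~2.2]{DSS}. They let an enveloping group act on an arbitrary $n$-quandle, express the quandle as a union of coset quandles of point stabilizers, and deduce that the quandle is finite if and only if the group is. Reaching the conjecture this way takes four results:
\begin{enumerate}
\item the structure theorem just described;
\item Winker's theorem that a presentation of a quandle yields a presentation of its enveloping group \cite[Theorem~5.1.7]{W};
\item Joyce's theorem that this group is finite for a finite $n$-quandle, which is proved in \cite{HS} and \cite{Me} by nested inductions; and
\item Winker's description of $\pi_1(\widetilde{M_n}(L))$ as a subgroup of this group \cite[Theorem~5.2.2]{W}.
\end{enumerate}
Our proof dispenses with the first two and cites neither of the others. We read a quandle and a group from the same diagram, and use their defining relations to bound the size of each in terms of the other. A single extremal choice replaces the inductions in the third result, and a comparison of two cell complexes gives what we need of the fourth.

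The gain is one of economy, and the individual ideas have earlier sources. The action of the group on the quandle goes back to Joyce's augmented quandles \cite{J}, and its use to prove finiteness is in \cite{DSS}. The bound in Claim~2 below is Joyce's. It is an instance of Dietzmann's lemma in group theory, and the device of choosing a lexicographically first word is borrowed from the textbook proof of that lemma \cite[14.5.7]{Rob}.

We now fix definitions. A {\it quandle} is a set $Q$ with operations $\rhd$ and $\rhd^{-1}$ such that, for all $p,q,r\in Q$,
\begin{itemize}
\item[\bf Q1.] $p\rhd p=p$,
\item[\bf Q2.] $(p\rhd q)\rhd^{-1}q=p=(p\rhd^{-1}q)\rhd q$, and
\item[\bf Q3.] $(p\rhd q)\rhd r=(p\rhd r)\rhd(q\rhd r)$.
\end{itemize}
For example, a subset of a group that is invariant under conjugation is a quandle with $p\rhd q=q^{-1}pq$. Axioms Q2 and Q3 say that $S_q:p\mapsto p\rhd q$ is an automorphism of $Q$. We let automorphisms act on the right and write $p\rhd^k q$ for $pS_q^k$. Any automorphism $\phi$ satisfies $(p\rhd q)\phi=p\phi\rhd q\phi$, which is to say that
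\begin{equation}\label{conjugation}
S_{q\phi}=\phi^{-1}S_q\,\phi.
\end{equation}

Fix an integer $n\ge1$ and a diagram of an oriented link $L$ with components $K_1,\dots,K_s$. Call the arcs of the diagram $x_1,\dots,x_a$. At a crossing, let $x_j$ denote the over-arc, and let $x_k$ and $x_i$ denote the under-arcs on its right and left, respectively. The {\it $n$-quandle} of $L$ is given by the quandle presentation
$$Q_n(L)=\langle x_1,\dots,x_a \mid x_i=x_k\rhd x_j \text{ at each crossing},\ \ x_i\rhd^n x_j=x_i \text{ for all } i,j\rangle.$$
Thus the arcs generate $Q_n(L)$, and any map from the arcs to a quandle that respects these relations extends to a homomorphism. Alongside it we place the group
$$G_n(L)=\langle \overline x_1,\dots,\overline x_a \mid \overline x_i=\overline x_j^{\,-1}\overline x_k\overline x_j \text{ at each crossing},\ \ \overline x_j^{\,n}=1 \text{ for all } j\rangle.$$
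Without the relations $\overline x_j^{\,n}=1$, this is the Wirtinger presentation of $\pi_1(\mathbb S^3-L)$, in which each $\overline x_j$ is a positively oriented meridian \cite{R}. The algebraic part of the proof is the following statement.

\begin{theorem}\label{key result}
The quandle $Q_n(L)$ is finite if and only if the group $G_n(L)$ is finite.
\end{theorem}

We prove Theorem~\ref{key result} in Section~2 and deduce the conjecture in Section~3. Those two sections contain the entire argument. Section~4 records the resulting bounds, with examples where they are attained. Section~5 shows that the coset description of Hoste and Shanahan, which our proof avoids, can also be read directly from the diagram.

\section{Relating {\boldmath $Q_n(L)$} to the Group {\boldmath $G_n(L)$}}

From now on we write $Q=Q_n(L)$ and $G=G_n(L)$. Theorem~\ref{key result} is the conjunction of two claims.

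\medskip
\noindent{\bf Claim 1:} If $G$ is finite, then $|Q|\le a|G|$.

\noindent{\bf Proof:} By \eqref{conjugation}, a crossing relation $x_i=x_k\rhd x_j$ gives $S_{x_i}=S_{x_j}^{-1}S_{x_k}S_{x_j}$. Also $S_{x_j}^n$ is the identity, being an automorphism that fixes every generator. Hence $G$ acts on $Q$ by automorphisms, with $q\cdot\overline x_j=q\rhd x_j$. Using \eqref{conjugation} again, for all $g,h\in G$ we have
\begin{equation}\label{operation}
(x_i\cdot g)\rhd^{\pm1}(x_j\cdot h)=x_i\cdot(gh^{-1}\overline x_j^{\,\pm1}h).
\end{equation}
So the elements $x_i\cdot g$ form a subquandle. It contains the generators and is therefore all of $Q$. \hfill$\square$

\medskip
\noindent{\bf Claim 2:} If $Q=\{q_1,\dots,q_k\}$ is finite, then $|G|\le n^k$.

\noindent{\bf Proof:} The set $\{g\in G\mid g^n=1\}$ is a quandle under conjugation, and in it the $\overline x_j$ satisfy the defining relations of $Q$. Hence $x_j\mapsto\overline x_j$ extends to a map $q\mapsto\overline q$ from $Q$ to $G$ with
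$$\overline q^{\,n}=1\qquad\text{and}\qquad \overline p\;\overline q=\overline q\;\overline{p\rhd q}.$$
Since $\overline x_j^{\,-1}=\overline x_j^{\,n-1}$, any $g\in G$ is a product $\overline q_{i_1}\cdots\overline q_{i_m}$. Keeping $m$ fixed, choose such a product with $(i_1,\dots,i_m)$ lexicographically first. Then $i_1\le\dots\le i_m$, for if $i_t>i_{t+1}$, the second identity applied to the factors in positions $t$ and $t+1$ would give an earlier one. Thus $g=\overline q_1^{\,e_1}\cdots\overline q_k^{\,e_k}$, and the first identity lets us take $0\le e_i<n$. \hfill$\square$

\section{Przytycki's Conjecture}

\begin{theorem}[Hoste--Shanahan]\label{main theorem}
For every oriented link $L$ in $\mathbb S^3$ and every $n\ge1$, the $n$-quandle $Q_n(L)$ is finite if and only if $\pi_1(\widetilde{M_n}(L))$ is finite.
\end{theorem}

We first recall how $\widetilde{M_n}(L)$ is built. Let $X$ be the exterior of $L$, and let $m_i\subset\partial X$ be a meridian of $K_i$. Let $X_n$ be the $n$-fold cover of $X$ defined by the homomorphism $\pi_1(X)\to\mathbb Z/n$ that takes every Wirtinger generator to $1$. The preimage of $m_i$ is a single circle $\widetilde m_i$, which covers $m_i$ with degree $n$. The manifold $\widetilde{M_n}(L)$ is formed by filling each boundary torus of $X_n$ with a solid torus in which the corresponding $\widetilde m_i$ bounds a disk. In other words, it is $X_n$ with one disk attached along each $\widetilde m_i$, followed by some 3-cells.

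\medskip
\noindent{\bf Proof of Theorem~\ref{main theorem}:} Form a space $Y$ by attaching a disk to $X$ along each loop $m_i^n$. The Wirtinger generators belonging to $K_i$ are conjugates of $m_i$, so $\pi_1(Y)\cong G$ by van Kampen's theorem. The homomorphism to $\mathbb Z/n$ factors through $G$ and defines a connected $n$-fold cover $Y_n$ of $Y$. This cover is $X_n$ with $n$ disks attached along each $\widetilde m_i$. Neither repeating a disk nor adding a 3-cell changes the fundamental group, so $\pi_1(\widetilde{M_n}(L))\cong\pi_1(Y_n)$, a subgroup of index $n$ in $G$. Therefore $\pi_1(\widetilde{M_n}(L))$ is finite exactly when $G$ is, and by Theorem~\ref{key result} this happens exactly when $Q$ is finite. \hfill$\square$

\section{Examples}

Suppose $Q$ is finite. The crossing relations put all arcs of one component in the same $G$-orbit, so there are at most $s$ orbits. The element $\overline x_i$ fixes $x_i$, and it has order exactly $n$ because it maps to $1\in\mathbb Z/n$. So each orbit has at most $|G|/n=|\pi_1(\widetilde{M_n}(L))|$ elements. Together with Claim~2, this gives
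\begin{equation}\label{bounds}
\frac{|Q_n(L)|}{s}\ \le\ |\pi_1(\widetilde{M_n}(L))|\ \le\ n^{|Q_n(L)|-1}.
\end{equation}

For the trefoil with $n=2$, the group $G$ is the symmetric group on three letters, so the middle term of \eqref{bounds} is $3$ and $|Q|\le3$. The three arcs of the usual diagram map to distinct transpositions. Hence $|Q|=3$, and the lower bound is attained.

For the Hopf link with $n\ge2$, the usual diagram has two arcs, with relations $x\rhd y=x$ and $y\rhd x=y$. Here $Q=\{x,y\}$ and $G=\mathbb Z/n\times\mathbb Z/n$. The middle term is $n$, and the upper bound is attained.

\section{Cosets of the Peripheral Subgroups}

The action in Claim~1, the formula \eqref{operation}, and the fact that the elements $x_i\cdot g$ exhaust $Q$ do not depend on finiteness. We use them to reprove the coset theorem of \cite{HS} without paths or homotopies. The group called ${\rm AdQ}_n(Q_n(L))$ in that paper is shown there to have the presentation by which we defined $G$. The coset construction below is Joyce's \cite{J}, and labeling arcs by partial longitudes is a familiar device, used for instance by Eisermann \cite{E}.

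Choose an arc $y_i$ on each component $K_i$, and put $\mu_i=\overline y_i$. Travel once around $K_i$, starting on $y_i$. On passing under an arc $x_j$, record $\overline x_j$ if the passage is from its right to its left, and $\overline x_j^{\,-1}$ otherwise. The product $\lambda_i$ of the recorded letters is a longitude of $K_i$. It differs from the preferred longitude by a power of $\mu_i$, so $P_i=\langle\mu_i,\lambda_i\rangle$ is the peripheral subgroup of $K_i$ in $G$.

For an arc $z$ of $K_i$, let $w_z$ be the product recorded on first reaching $z$. In particular, $w_{y_i}=1$. The crossing relations give
\begin{equation}\label{partial}
z=y_i\cdot w_z\qquad\text{and}\qquad\overline z=w_z^{-1}\mu_iw_z,
\end{equation}
and at the end of the trip they give $y_i=y_i\cdot\lambda_i$ and $\mu_i=\lambda_i^{-1}\mu_i\lambda_i$. Thus $P_i$ fixes $y_i$ and centralizes $\mu_i$. The latter fact allows us to define operations on the disjoint union $R$ of the coset spaces $P_i\backslash G$ by
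$$P_ig\rhd^{\pm1}P_jh=P_i\,gh^{-1}\mu_j^{\pm1}h.$$
Axiom Q1 holds because $\mu_i\in P_i$, and Q2 and Q3 follow by substitution.

\begin{theorem}[Hoste--Shanahan]\label{cosets}
The map $\tau:R\to Q_n(L)$ given by $\tau(P_ig)=y_i\cdot g$ is a quandle isomorphism. In particular, the subquandle $P_i\backslash G$ is isomorphic to the orbit of $y_i$, which is the algebraic component of $Q_n(L)$ belonging to $K_i$.
\end{theorem}

\noindent{\bf Proof:} The map $\tau$ is well defined because $P_i$ fixes $y_i$, and it is a homomorphism by \eqref{operation}. To invert it, put $\sigma(z)=P_iw_z$ for each arc $z$ of $K_i$. By \eqref{partial},
\begin{equation}\label{translation}
r\rhd^{\pm1}\sigma(z)=r\,\overline z^{\,\pm1}\qquad\text{for all } r\in R.
\end{equation}
Since $\overline z^{\,n}=1$, it follows that $\sigma$ respects the relations $x_i\rhd^nx_j=x_i$. Now suppose $K_i$ passes from the arc $z$ to the arc $z'$ under $x_j$, recording $\overline x_j^{\,\epsilon}$. The relation at this crossing is equivalent to $z'=z\rhd^\epsilon x_j$. The product $w_z\overline x_j^{\,\epsilon}$ equals $w_{z'}$, except at the last crossing of the trip, where it equals $\lambda_i\in P_i$ and $w_{z'}=1$. In either case
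$$\sigma(z)\rhd^\epsilon\sigma(x_j)=P_iw_z\overline x_j^{\,\epsilon}=\sigma(z').$$
Hence $\sigma$ extends to a homomorphism $Q\to R$. By \eqref{partial}, $\tau\circ\sigma$ fixes every generator, so it is the identity. By \eqref{translation}, $\sigma$ commutes with the action of $G$, so $\sigma(\tau(P_ig))=\sigma(y_i)g=P_ig$. Thus $\sigma$ is the inverse of $\tau$. \hfill$\square$

\end{document}
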